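# Loss-free decoupling for the cone and logarithmic decoupling for ruled hypersurfaces generated by a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kemp proved $\ell^2L^p$ decoupling, $2\le p\le6$, with loss $\delta^{-\varepsilon}$ for the ruled hypersurface generated by a nondegenerate curve in $\mathbb R^{n+1}$. In every dimension we reduce the loss to a power of $\log(1/\delta)$ for $p<6$, and to $\exp(C(\log\log\frac1\delta)^3)$ for $p=6$. For smooth curves and $2<p<6$ we prove the sharp $\ell^pL^p$ inequality with no loss. The main step is that $\ell^2L^p$ decoupling for the light cone in $\mathbb R^3$ holds with a constant depending only on $p$, for every $2\le p<6$ and every partition into sectors.

## 1. Introduction

The *spectrum* of a function is the support of its Fourier transform. All functions to be decoupled lie in $L^2$ and have compact spectrum.

Let $n\ge2$, and let $\phi\in C^{n+2}([-1,1];\mathbb R^{n+1})$ have $\det(\phi',\dots,\phi^{(n+1)})\ne0$ everywhere. The hypersurface studied in [K2] is parametrized by
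$$\mathbf y(t,s)=\phi(t)+\sum_{j=1}^{n-1}s_j\phi^{(j)}(t),\qquad t\in[-1,1],\quad s\in[-2,2]^{n-1}.$$
Let $0<\delta<1/100$, $L=\log(1/\delta)$ and $s_0=1$. Let $w(s)$ be the largest $w\in2^{\mathbb Z}$ with
$$\max_{0\le j\le n-1}|s_j|\,w^{n+1-j}\le\delta .$$
Then $(\delta/8)^{1/2}<w(s)\le\delta^{1/(n+1)}$. For a dyadic interval $I\subset[-1,1]$ define the cap
$$\Delta_I=\{\mathbf y(t,s):t\in I,\ w(s)=|I|\}.$$
There are $\approx\delta^{-1/2}$ nonempty caps, and they come from a partition of the parameter domain. They satisfy Kemp's flatness criterion. In particular, each lies within $O(\delta)$ of each of its tangent hyperplanes, by (5.1) below.

Fix $A_0\ge1$. Let $\mathrm{Dec}_p(\delta)$ be the least constant such that
$$\Big\|\sum_If_I\Big\|_p\le \mathrm{Dec}_p(\delta)\Big(\sum_I\|f_I\|_p^2\Big)^{1/2}$$
whenever $f_I$ has spectrum within distance $A_0\delta$ of $\Delta_I$. We use arbitrary $f_I$ rather than projections of one function because the hypersurface may intersect itself.

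### Previous results

Bourgain and Demeter [BD] proved decoupling for the parabola and the cone with loss $\delta^{-\varepsilon}$. Kemp obtained the same loss for a partition of the above hypersurfaces into flat caps, in [K1] for $n=2$ and in [K2] for all $n$. Related results with this loss are in [BGHS] and [LYa].

For the parabola much more is known. Guth, Maldague and Wang [GMW] obtained the loss $L^C$. Sharp discrete estimates were proved in [DFGGL] and [LYu], and Du [Du] recently obtained a constant for $p<6$. Cushman, Demeter and Wu [CDW2] proved decoupling for arbitrary partitions of the parabola. They also proved a version for arbitrary partitions of the $L^4$ cone square function estimate of [GWZ].

The usual passage from the parabola to a cone or ruled hypersurface destroys these gains. It costs $\delta^{-C\varepsilon}$ and applies parabola decoupling about $1/\varepsilon$ times. Thus Kemp's explicit bound for the moment curve, optimized in $\varepsilon$, is $\exp(C\sqrt{L\log L})$. Inserting Du's theorem gives $\exp(C\sqrt L)$ for $p<6$. I know of no better bounds for these hypersurfaces, or for the cone when $4<p\le6$.

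### New results

**Theorem 1.** With constants depending only on $n,\phi,p,A_0$:

(a) $\mathrm{Dec}_p(\delta)\le CL^{C}$ for $2\le p<6$.

(b) $\mathrm{Dec}_6(\delta)\le C\exp(C(\log L)^3)$.

(c) If $\phi\in C^{2n+1}$ and $2<p<6$, then for $f_I$ as above
$$\Big\|\sum_If_I\Big\|_p\le C\delta^{-\frac12(\frac12-\frac1p)}\Big(\sum_I\|f_I\|_p^p\Big)^{1/p}.$$

(d) Part (c) is sharp up to the value of $C$. Moreover $\mathrm{Dec}_6(\delta)\ge cL^{1/6}$, and $\mathrm{Dec}_p(\delta)\ge c\delta^{-c}$ for $p>6$.

To state the result for the cone, write $\xi=(\xi_0,\xi_1,\xi_2)$ and
$$\gamma(u,v)=\Big(1,\frac{u+v}2,uv\Big),\qquad\gamma(u)=\gamma(u,u).$$
For a compact interval $I$, let $V(I)$ be the convex cone generated by $\{\gamma(u,v):u,v\in I\}$. It contains the sector $\{r\gamma(u):r\ge0,\ u\in I\}$ of the light cone. Put
$$T(I)=V(I)\cap\{\tfrac12\le\xi_0\le4\}.$$
Let $D_p(N)$ be the least constant such that
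$$\Big\|\sum_jf_j\Big\|_p\le D_p(N)\Big(\sum_j\|f_j\|_p^2\Big)^{1/2}\tag{1.1}$$
for every family of at most $N$ non-overlapping intervals $I_j$, of arbitrary lengths, and all $f_j$ with spectrum in $T(I_j)$. For $A\ge1$, the standard planks are
$$\theta_j=\Big\{r\gamma(u):1\le r\le2,\ \tfrac jN\le u\le\tfrac{j+1}N\Big\}+B(0,AN^{-2}),\qquad0\le j<N.$$

**Theorem 2.** (a) $\sup_ND_p(N)<\infty$ for $2\le p<6$.

(b) If $f_j$ has spectrum in $\theta_j$, then (1.1) holds with constant $C_A\mathsf D_p(N)$, where
$$\mathsf D_p(N)=C_p\quad(2\le p<6),\qquad \mathsf D_6(N)=\exp\big(C(\log\log10N)^2\big).$$

I do not know whether the loss in Theorem 1(a) can be removed, or whether the two endpoint bounds can be made polylogarithmic.

### Method

We start from the quartic identity of [CDW2]. A pruning argument then passes from an exponent $p$ to $3+p/2$, for intervals arranged in a well-separated tree. It belongs to the high-low method of [GMW], [GM], [DFGGL] and [LYu], but it discards small amplitudes rather than large ones. A colouring argument removes the separation hypothesis, and a bootstrap removes the remaining loss. Finally we run the iteration of [PS] and [K2] with cones in place of parabolas, which takes only $O(\log L)$ steps. No earlier decoupling theorem is used.

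A *polyhedron* means an intersection of boundedly many half-spaces. By M. Riesz's theorem, Fourier projections onto polyhedra are uniformly bounded on $L^p$, $2\le p\le6$. Hence decoupling inequalities for polyhedra can be interpolated. We write $hI$ for the concentric dilate of $I$, and $e(x)=e^{2\pi ix}$.

## 2. Preliminaries on the cone

Let $q_{a,b}(\xi)=\xi_2-(a+b)\xi_1+ab\,\xi_0$. Then
$$2q_{a,b}(\gamma(u,v))=(u-a)(v-b)+(u-b)(v-a).$$
For $a<b$ this gives:

**(G1)** $q_{a,b}\le0$ on $V(I)$ if $I\subset[a,b]$, and $q_{a,b}\ge0$ on $V(I)$ if $I\cap(a,b)=\emptyset$.

In particular, functions with spectra in the cones over non-overlapping intervals are orthogonal. Taking $[a,b]$ to be the convex hull of $I_2\cup I_3$ gives:

**(G2)** If $I_1,I_2,I_3,I_4$ are non-overlapping and in increasing order, then $V(I_1)-V(I_2)$ and $V(I_3)-V(I_4)$ lie on opposite sides of a plane.

The increasing affine map $[-1,1]\to I$, applied to $u$ and $v$, induces a linear map of $\mathbb R^3$. This map preserves $\xi_0$ and sends $V([-h,h])$ to $V(hI)$. Let $B_I$ be the image of the unit ball under it, and let $c_0=1/100$.

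**(G3)** If $1\le h\le2$, $0<\epsilon\le1$, $\xi\in V(hI)$ and $\xi_0\ge1/8$, then $\xi+c_0\epsilon^2B_I\subset V((h+\epsilon)I)$.

To see this, take $I=[-1,1]$ and $H=h+\epsilon$. The cone $V([-H,H])$ is generated by $\gamma(-H),\gamma(-H,H),\gamma(H)$. It is therefore the set where $q_{H,H}$, $q_{-H,-H}$ and $-q_{-H,H}$ are nonnegative. These three functionals have norm at most $11$, and are at least $\epsilon^2\xi_0$ at $\xi$.

We also use $T^+(I)=V(I)\cap\{\frac14\le\xi_0\le8\}$. It is covered by $\frac12T(I)$ and $2T(I)$, so (1.1) holds for $T^+$ with constant $CD_p(N)$.

The next lemma is a variant of the cone estimate of [CDW2], and rests on their identity. We prove it in the form we need.

**Lemma 2.1.** If $I_1,\dots,I_N$ do not overlap and $f_j$ has spectrum in $V(I_j)$, then
$$\Big\|\sum f_j\Big\|_4\le C(\log2N)^3\Big\|\Big(\sum|f_j|^2\Big)^{1/2}\Big\|_4 .$$

*Proof.* Order the intervals increasingly and assume $N=2^m$. For an interval $J$ of indices put
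$$f_J=\sum_{a\in J}f_a,\qquad \mathcal A_J=\sum_{a,b\in J}\operatorname{sgn}(b-a)f_a\bar f_b,$$
and let $F=\max_J|f_J|$. Expand
$$\int|\mathcal A_J|^2=\sum_{a,b,c,d\in J}\operatorname{sgn}(b-a)\operatorname{sgn}(c-d)\int f_a\bar f_bf_c\bar f_d .$$

First suppose $\{a,c\}\cap\{b,d\}=\emptyset$. If exactly one of $b,d$ lies between $a$ and $c$, exchanging $a$ and $c$ reverses the sign of the coefficient and preserves the integral. These terms cancel. Otherwise (G1), applied to the hull of $I_a\cup I_c$ or of $I_b\cup I_d$, shows that $f_af_c$ is orthogonal to $f_bf_d$.

Terms with $a=b$ or $c=d$ vanish, so only those with $a=d$ or $b=c$ remain. By inclusion-exclusion,
$$\int|\mathcal A_J|^2=2\int\sum_{a\in J}|f_a|^2\Big|\sum_{c\in J}\operatorname{sgn}(c-a)f_c\Big|^2-\int\sum_{a\ne b\in J}|f_af_b|^2.$$

If $J_1,J_2$ are the two halves of $J$, then $\mathcal A_J=\mathcal A_{J_1}+\mathcal A_{J_2}+2i\operatorname{Im}(f_{J_1}\bar f_{J_2})$. Apply this both to the given functions and after multiplying those indexed by $J_1$ by $i$. We get
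$$\|f_{J_1}\bar f_{J_2}\|_2^2\le C\int F^2\sum_{a\in J}|f_a|^2 .$$
Let $g_k=\sum|f_J|^2$, summed over dyadic $J$ of length $2^k$. By (G2),
$$\|g_{k+1}-g_k\|_2\le C\|F\|_4\|g_0\|_2^{1/2}.$$
Since $F\le2\sum_{k\le m}g_k^{1/2}$, it follows that
$$\|F\|_4^2\le C(m+1)^2\big(\|g_0\|_2+m\|F\|_4\|g_0\|_2^{1/2}\big).$$
This proves the lemma. ∎

The following standard estimate is used in a similar way in [CDW1] and [DFGGL].

**Lemma 2.2.** If $h_\nu$ have spectra in polyhedra with bounded overlap almost everywhere, then
$$\Big\|\sum h_\nu\Big\|_q\le C\Big(\sum\|h_\nu\|_q^{4/3}\Big)^{3/4},\qquad2\le q\le3.$$

*Proof.* Let $\Pi_\nu$ be the Fourier projections. The map $(h_\nu)\mapsto\sum\Pi_\nu h_\nu$ is bounded $\ell^2L^2\to L^2$ and $\ell^1L^6\to L^6$. By interpolation it is bounded $\ell^rL^q\to L^q$ for some $r\ge4/3$. ∎

**Lemma 2.3 (cutoffs).** Let $0<\eta\le1$ and let $f$ have spectrum in $T^+(I)$. There are $f^*,\kappa\ge0$ with
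$$\|f^*\|_p\le C\eta^{-3}\|f\|_p\quad(2\le p\le6),\qquad\int\kappa\le C,$$
and the following property. For each $\Lambda>0$ there is $\psi:\mathbb R^3\to[0,1]$, with spectrum in $\eta B_I$, such that
$$(1-\psi)|f|\le(1-\psi)\Lambda+C\eta\Lambda\tag{2.1}$$
and, for $0\le r\le6$,
$$\psi|f|^r\le\big((f^*)^r1_{f^*>\Lambda}\big)*\kappa,\qquad(1-\psi)|f|^r\le\big((f^*)^r1_{f^*\le\Lambda}\big)*\kappa.\tag{2.2}$$

*Proof.* By a linear change of variables take $I=[-1,1]$. Put $W(y)=(1+\eta^2|y|)^2$ and use Peetre's maximal function $f^*(x)=\sup_y|f(x+y)|/W(y)$.

We have $f=f*\chi$ for a fixed Schwartz function $\chi$, and $W(z)\le W(y)(1+|y-z|)^2$. Hölder's inequality gives
$$f^*(x)^p\le C\int|f(x+z)|^pW(z)^{-p}\,dz,$$
which bounds $\|f^*\|_p$ as claimed.

Fix a Schwartz function $\varphi\ge0$ with integral $1$ and spectrum in the unit ball, and put $\varphi_\eta=\eta^3\varphi(\eta\,\cdot)$. Take $\psi=1_{f^*>\Lambda}*\varphi_\eta$ and $\kappa=\varphi_\eta W^6$. Both (2.1) and (2.2) follow from $|f(x)|\le f^*(x-y)W(y)$ and $\int\varphi_\eta(W-1)\le C\eta$. ∎

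## 3. Decoupling on trees

Let $Q\ge2$. A *$Q$-tree* is a rooted tree whose vertices $\tau$ carry intervals $I_\tau$, such that:

- there are at most $Q$ generations, and each vertex has at most $Q$ children;
- the interval of a child is contained in that of its parent;
- the dilates $(1+1/Q)I_\tau$ of siblings do not overlap.

The dilates of any two incomparable vertices then do not overlap. The number $N$ of leaves satisfies $\log N\le Q^2$. In this section $C$ is an absolute constant.

**Proposition 3.1.** Let $4\le p\le6$. Let $k\ge0$ be an integer with $p\le p_k:=6-2^{1-k}$ or with $2^k\ge Q^2$. If $f_\theta$ has spectrum in $T(I_\theta)$ for each leaf $\theta$ of a $Q$-tree, then
$$\Big\|\sum f_\theta\Big\|_p\le Q^{C(k+1)}\Big(\sum\|f_\theta\|_p^2\Big)^{1/2}.$$

*Proof.* Write $f=\sum f_\theta$ and $m=\sum\|f_\theta\|_2^2=\|f\|_2^2$. Let $f_\tau,m_\tau,N_\tau$ be the corresponding quantities for the subtree with root $\tau$.

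Let $A_k\ge1$ be the least constant such that
$$\|f\|_{p_k}^{p_k}\le A_kN^{p_k/2-1}m\tag{3.1}$$
for all $Q$-trees and all $f_\theta$ with spectrum in $T^+(I_\theta)$ and $|f_\theta|\le1$. Lemma 2.1 gives $A_0\le Q^C$. In Steps 1–3 we write $p=p_k$ and prove
$$A_{k+1}\le Q^CA_k.\tag{3.2}$$

**Step 1: pruning.** Let $\lambda=\alpha N^{1/2}$ with $1<\alpha\le N^{1/2}$. Let $\mathcal C$ be the set of maximal vertices with $N_\tau\le N/\alpha$. Every leaf equals or descends from exactly one of them. Each generation has at most $\alpha$ vertices with $N_\tau>N/\alpha$, so $\#\mathcal C\le Q^2\alpha$.

From now on we consider only vertices in or below $\mathcal C$. Set
$$\Lambda_\tau=\frac{\lambda N_\tau}{8N}\quad(\tau\text{ strictly below }\mathcal C),\qquad\Lambda_\tau=\frac{\lambda N_\tau}{8N}+\frac{\lambda}{8Q^2\alpha}\quad(\tau\in\mathcal C).$$
Let $\psi_\tau$ be the cutoff of Lemma 2.3 for the unpruned function $f_\tau$, with threshold $\Lambda_\tau$ and $\eta=cQ^{-4}$. Here $c\le c_0$ is small.

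Working upwards from the leaves, define $u_\tau=\psi_\tau z_\tau$. Here $z_\tau=f_\tau$ at a leaf, and otherwise $z_\tau=\sum u_{\tau'}$, summed over the children of $\tau$.

Suppose the subtree at $\tau$ has $i$ generations. By induction and (G3), $u_\tau$ has spectrum in
$$V\big((1+iQ^{-2})I_\tau\big)\cap\{\xi_0\ge\tfrac14-i\eta\}\subset V\big((1+1/Q)I_\tau\big).\tag{3.3}$$
We also have
$$f_\tau-u_\tau=\psi_\tau(f_\tau-z_\tau)+(1-\psi_\tau)f_\tau .$$
The thresholds of the children of $\tau$ add up to at most $\Lambda_\tau$. So (2.1) and induction give
$$|f_\tau-z_\tau|,\ |f_\tau-u_\tau|\le(1+Ci\eta)\Lambda_\tau\le2\Lambda_\tau.$$
In particular,
$$\Big|f-\sum_{\tau\in\mathcal C}u_\tau\Big|\le\lambda/2.\tag{3.4}$$

**Step 2: the pruned pieces are small.** We have $|u_\tau|\le\psi_\tau(|f_\tau|+2\Lambda_\tau)$. Let $r\in\{2,4\}$. Using (2.2) with exponents $r$ and $0$, and then (3.1) for the subtree at $\tau$,
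$$\|u_\tau\|_r^r\le C\int_{f_\tau^*>\Lambda_\tau}(f_\tau^*)^r\le Q^CA_k\Lambda_\tau^{r-p}N_\tau^{p/2-1}m_\tau .$$
Now $N_\tau\le N/\alpha$ and $\Lambda_\tau\ge\alpha N_\tau/(8N^{1/2})$. On $\mathcal C$ we also have $\Lambda_\tau\ge N^{1/2}/(8Q^2)$. Therefore
$$\|u_\tau\|_4^4\le Q^CA_kN\alpha^{1-p/2}m_\tau\quad\text{for all }\tau,\qquad\|u_\tau\|_2^2\le Q^CA_k\alpha^{1-p/2}m_\tau\quad\text{for }\tau\in\mathcal C.\tag{3.5}$$

**Step 3: the square function.** If $\tau$ is not a leaf, let $h_\tau=\sum_{\tau'<\tau''}u_{\tau'}\bar u_{\tau''}$, summed over pairs of its children. Then
$$|u_\tau|^2\le|z_\tau|^2=\sum_{\tau'}|u_{\tau'}|^2+2\operatorname{Re}h_\tau .$$
Iterating down to the leaves gives
$$G:=\sum_{\tau\in\mathcal C}|u_\tau|^2\le N+H,\qquad H=2\operatorname{Re}\sum_\tau h_\tau .$$
By (G2) and (3.3), the $h_\tau$ of any one generation are orthogonal. Hence $\|H\|_2^2\le Q^C\sum_\tau\|u_\tau\|_4^4$. Since $G^2\le2NG+H^2$, (3.5) yields
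$$\int G^2\le Q^CA_kN\alpha^{1-p/2}m .$$
By (3.4) and Lemma 2.1,
$$|\{|f|>\alpha N^{1/2}\}|\le Q^C\lambda^{-4}\int G^2\le Q^CA_kN^{-1}\alpha^{-3-p/2}m .$$
Here $3+p_k/2=p_{k+1}$. For $\alpha\le1$ use $\|f\|_2^2=m$. For $\alpha>N^{1/2}$ the set is empty. Integrating the distribution function costs a factor $1+\log N$, and proves (3.2).

**Step 4: conversion to $\ell^2L^p$.** Return to $p,k$ as in the statement. For functions as in (3.1),
$$\|f\|_p^p\le Q^{C(k+1)}N^{p/2-1}m.\tag{3.6}$$
For $p\le p_k$ this follows from Hölder's inequality between $L^2$ and $L^{p_k}$. Otherwise use $|f|\le N$ and $N^{6-p_k}\le e^2$.

Dilating all intervals by $1+1/(3Q)$ produces a $3Q$-tree. By (G3), mollifying an indicator function gives kernels $\chi_\theta$ with $\|\chi_\theta\|_1\le Q^C$, with $\hat\chi_\theta=1$ on $T(I_\theta)$, and with spectrum in $T^+((1+\frac1{3Q})I_\theta)$. Choose an integer $J\le Q^C$ with $2^J\ge3N\max\|\chi_\theta\|_1$.

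Let $f_\theta$ now be as in the statement, and let $\lambda>0$. Split $f_\theta$ into the part where $|f_\theta|>\lambda$, the $J$ parts where $2^{-j}\lambda<|f_\theta|\le2^{1-j}\lambda$, and the remainder. Convolve each part with $\chi_\theta$, and note that $f_\theta=f_\theta*\chi_\theta$.

The remainders contribute at most $\lambda/3$ to $|f|$. Use orthogonality for the first part. For each middle part use (3.6), rescaled, on the $3Q$-tree. This gives
$$|\{|f|>\lambda\}|\le\frac{Q^C}{\lambda^2}\sum_\theta\int_{|f_\theta|>\lambda}|f_\theta|^2+\frac{Q^{C(k+1)}N^{p/2-1}}{\lambda^p}\sum_\theta\int_{2^{-J}\lambda<|f_\theta|\le\lambda}|f_\theta|^p .$$
Integration against $\lambda^{p-1}d\lambda$ gives
$$\|f\|_p^p\le Q^{C(k+1)}N^{p/2-1}\sum_\theta\|f_\theta\|_p^p .$$

This is the claim when the norms $\|f_\theta\|_p$ are comparable. In general, use the triangle inequality for the leaves whose norm is at most $1/N$ times the largest. Sort the others into $O(\log2N)$ classes of comparable norm. Each class is the set of leaves of a $Q$-tree. ∎

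**Corollary 3.2.** For the intervals $I_j=[j-\frac14,j+\frac14]$, $0\le j<N$, inequality (1.1) holds at $p=6$ with constant $\exp(C(\log\log10N)^2)$.

*Proof.* Let $d=\lceil\log_22N\rceil$ and $B=4d$. Choose $a\in\{0,\dots,B^d-1\}$ uniformly at random. Call $j$ *good* if none of the last $d$ base-$B$ digits of $j+a$ is zero. Every $j$ is good with the same probability $(1-1/B)^d\ge3/4$. By averaging, it suffices to bound the sum over good $j$ for each fixed $a$.

For $0\le i\le d$, group the good $I_j$ by the value of $\lfloor(j+a)/B^i\rfloor$ and take convex hulls. For $i\ge1$ these hulls have length at most $B^i$, and the gaps between them are at least $B^{i-1}$. After adding a root we have a $B$-tree. Apply Proposition 3.1 with $k=O(\log B)$. ∎

## 4. Proof of Theorem 2

Call a family of intervals *separated* if the triples $3I$ are pairwise disjoint.

**Lemma 4.1.** Let $K\ge1$ be an integer. Any family of at most $M$ non-overlapping intervals can be partitioned into $K$ separated families and an exceptional family. The exceptional family splits into at most $3M/K$ groups with non-overlapping convex hulls. Within each group, for $f_I$ with spectrum in $T(I)$ and $2\le p\le6$,
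$$\Big\|\sum f_I\Big\|_p\le C\Big\|\Big(\sum|f_I|^2\Big)^{1/2}\Big\|_p.\tag{4.1}$$

*Proof.* As long as some point lies in more than $K$ of the remaining triples, add that point to a set $X$ and move those intervals to the exceptional family. At the end $\#X\le M/K$. The remaining triples have overlap at most $K$. Colouring them greedily from left to right gives $K$ separated families.

An exceptional interval with a point of $X$ in its interior forms a group by itself. Group the others by the component of $\mathbb R\setminus X$ that contains their interior. There are at most $3\#X$ groups.

In a group of the second kind, each $3I$ contains an endpoint of the component. By symmetry it suffices to treat the intervals whose triples contain the left endpoint $x$. Write them in increasing order as $x+[a_\nu,b_\nu]$. Then $2a_\nu\le b_\nu\le a_{\nu+1}$, so $a_{\nu+6}\ge32b_\nu$.

On the spectrum of the $\nu$-th function, $\xi_1-x\xi_0$ lies in $[a_\nu/2,4b_\nu]$. For $\nu$ in one residue class modulo $6$, these ranges are separated by powers of $2$. The one-dimensional Littlewood–Paley theorem gives $\|\sum f_I\|_p\le C\|\sum\pm f_I\|_p$ within that class, for all signs. Khintchine's inequality gives (4.1). ∎

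**Proposition 4.2.** $D_p(N)\le C_{p,\varepsilon}N^\varepsilon$ for $4\le p<6$ and $\varepsilon>0$.

*Proof.* Fix an integer $d\ge2$. Let $K\ge3$, $B=K^d$ and $N=B^d$. For $1\le j\le d$, divide the $N$ intervals into $B^j$ blocks of $B^{d-j}$ consecutive intervals. Apply Lemma 4.1 to the hulls of the blocks in each generation.

Consider the intervals whose first exceptional ancestor is in generation $j$. Decouple their sum into groups, then into blocks by (4.1) and Minkowski's inequality, and then into single intervals. This costs $CD_p(3B^j/K)D_p(B^{d-j})$.

Sort the intervals with no exceptional ancestor by the colours of their $d$ ancestors. There are $K^d=B$ classes, and each is the set of leaves of a $B$-tree. By Proposition 3.1,
$$D_p(N)\le C\sum_{j=1}^dD_p(3B^j/K)\,D_p(B^{d-j})+B^{C_p},$$
where $C_p$ does not depend on $d$.

Let $\omega=\limsup\log D_p(N)/\log N\in[0,\frac12]$. Let $K\to\infty$ and use the monotonicity of $D_p$. We obtain $\omega\le\max\{(1-d^{-2})\omega,\ C_p/d\}$. Since $d$ is arbitrary, $\omega=0$. ∎

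The next lemma says that decoupling improves by a power when the square function is small.

**Lemma 4.3.** Let $4<p<6$. There is $c_p>0$ with the following property. For a separated family of at most $M$ intervals, and $F_\tau$ with spectrum in $T(I_\tau)$,
$$\Big\|\sum F_\tau\Big\|_p^p\le C_pM^{p/2-c_p}\Big(M^{-1}\sum\|F_\tau\|_p^p+\Big\|M^{-3/4}\sum|F_\tau|^2\Big\|_{p/2}^{p/2}\Big).\tag{4.2}$$

*Proof.* Normalize the bracket to equal $1$. Put $g=\sum|F_\tau|^2$, $r=(p+6)/2$ and $R=M^{9/16}$. For $\lambda>0$ apply Lemma 2.3 to $F_\tau$, with $\eta=c_0$ and $\Lambda=\lambda/R$. Write $u_\tau=\psi_\tau F_\tau$ and $v_\tau=F_\tau-u_\tau$. Both have spectrum in $T^+(2I_\tau)$. By Chebyshev's inequality,
$$\Big\|\sum F_\tau\Big\|_p^p\lesssim\int_0^\infty\lambda^{p-1-r}\Big\|\sum v_\tau\Big\|_r^r\,d\lambda+\int_0^\infty\lambda^{p-5}\Big\|\sum u_\tau\Big\|_4^4\,d\lambda .$$

By Proposition 4.2, Hölder's inequality and (2.2),
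$$\Big\|\sum v_\tau\Big\|_r^r\lesssim M^{r/2-1+\varepsilon}\sum_\tau\int_{F_\tau^*\le\lambda/R}(F_\tau^*)^r .$$
So the first integral is $\lesssim M^{r/2+\varepsilon}R^{p-r}=M^{p/2-(r-p)/16+\varepsilon}$.

By Lemma 2.1, $\|\sum u_\tau\|_4^4\lesssim M^\varepsilon\int g\sum\psi_\tau|F_\tau|^2$. By (2.2) and Hölder's inequality, the second integral is
$$\lesssim M^\varepsilon R^{p-4}\sum_\tau\int g\cdot\big((F_\tau^*)^{p-2}*\kappa_\tau\big)\lesssim M^\varepsilon R^{p-4}\|g\|_{p/2}\sum_\tau\|F_\tau\|_p^{p-2}.$$
This is at most $M^{7/4+\varepsilon}R^{p-4}\le M^{p/2-1/8+\varepsilon}$. Take $\varepsilon$ small. ∎

**Proof of Theorem 2(a).** By interpolation with $D_2(N)=1$ we may assume $4<p<6$. Let $M$ be a large power of $2$ depending only on $p$. Suppose for a contradiction that $D:=D_p(N)\ge M$.

Order the intervals and normalize $\sum\|f_j\|_p^2=1$. The *mass* of a block $J$ of consecutive indices is $\sum_{j\in J}\|f_j\|_p^2$. Every nonempty block splits, in order, as $J_-\cup\{j\}\cup J_+$, where each of the possibly empty blocks $J_\pm$ has at most half the mass.

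After $\log_2M$ rounds of splitting we have at most $M$ blocks of mass at most $1/M$, and fewer than $M$ single indices. The single indices contribute at most $M^{1/2}$ to $\|\sum f_j\|_p$.

Take any $m$ of these blocks and keep splitting them, using
$$|f_J|^2=|f_{J_-}|^2+|f_j|^2+|f_{J_+}|^2+2\operatorname{Re}\big(f_{J_-}\overline{(f_j+f_{J_+})}+f_j\overline{f_{J_+}}\big).$$
After $i$ further rounds there are at most $2^im$ blocks. Each of their cross terms has $L^{p/2}$ norm at most $D^22^{-i}/M$. By (G2), Lemma 2.2 applies to each of the two kinds of cross term. Hence, summing over the $m$ chosen blocks,
$$\Big\|\sum|f_J|^2\Big\|_{p/2}\le\frac mM+C\sum_{i\ge0}(2^im)^{3/4}\frac{D^2}{2^iM}\le\frac{CD^2m^{3/4}}M .$$
Thus the functions $F_J=M^{1/2}f_J/D$ satisfy $\|F_J\|_p\le1$, and any $m$ of them satisfy $\|\sum|F_J|^2\|_{p/2}\le Cm^{3/4}$.

Apply Lemma 4.1 to the hulls of the blocks, with $K=\lceil M^{c_p/(2p)}\rceil$. By Lemma 4.3, the separated families contribute at most $C_pKM^{1/2-c_p/p}$ to $\|\sum F_J\|_p$. If the exceptional groups have sizes $m_\nu$, then by (4.1) and Hölder's inequality they contribute at most
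$$CD_p(M)\Big(\sum_\nu m_\nu^{3/4}\Big)^{1/2}\le CD_p(M)\,M^{1/2}K^{-1/8}.$$
By Proposition 4.2, $\|\sum F_J\|_p\le C_pM^{1/2-c}$ for some $c=c(p)>0$. Taking the supremum over all configurations,
$$D\le M^{1/2}+C_pM^{-c}D .$$
For large $M$ this contradicts $D\ge M$. ∎

**Proof of Theorem 2(b).** We may assume that $N$ is large in terms of $A$. For $I\subset[-2,2]$ we have $B_I\supset B(0,c|I|^2)$. So (G3) gives an integer $a=a(A)$ with
$$\theta_j\subset T\big([(j-a)/N,(j+a)/N]\big).$$
For $j$ in one residue class modulo $8a$, these intervals are separated. After an affine change of variable they lie inside the intervals of Corollary 3.2. Apply part (a) or that corollary. ∎

The same splitting shows that (4.2) holds for the planks $\theta_j$, with $M=N$ and a constant depending on $A$.

**Lifting.** Let $\pi(\xi)=S\xi+b$ be any affine map $\mathbb R^{n+1}\to\mathbb R^3$. Theorem 2(b) and the plank version of (4.2) remain true for functions on $\mathbb R^{n+1}$ with spectra in $\pi^{-1}(\theta_j)$.

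Indeed, let $\chi\ne0$ be a Schwartz function on $\mathbb R^3$ with spectrum in $B(0,N^{-2})$. For fixed $x$, the function
$$z\mapsto e(b\cdot z)\,f_j(x+S^Tz)\,\chi(z)$$
has spectrum in the $j$-th plank with parameter $A+1$. Apply either inequality in $z$ and integrate the $p$-th powers in $x$. For Theorem 2(b), finish with Minkowski's inequality.

## 5. Proof of Theorem 1(a), (b) and (d)

Constants may now depend on $n,\phi,p,A_0$, and we may assume that $\delta$ is small. Define affine functions $x_j(\cdot,t)$ by $x_0=1$ and
$$\xi=\phi(t)+\sum_{j=1}^{n+1}x_j(\xi,t)\phi^{(j)}(t).$$
Expand each $\phi^{(j)}(t)$ about $t_0$ and put $h=t-t_0$. For $0\le i\le n+1$ this gives
$$x_i(\xi,t_0)=\sum_{j=0}^ix_j(\xi,t)\frac{h^{i-j}}{(i-j)!}+O\Big(\sum_{j=0}^{n+1}|x_j(\xi,t)||h|^{n+2-j}\Big).\tag{5.1}$$
The tangent hyperplane along the ruling $t=t_0$ is $\{x_{n+1}(\cdot,t_0)=0\}$. So (5.1) proves the flatness of the caps.

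Fix a length $w$ for which there are nonempty caps. Below, $I$ denotes a dyadic interval of length $w$. For a dyadic interval $J$, let $t_J$ be its left endpoint and put $f_J=\sum_{I\subset J}f_I$. For $\xi$ in the spectrum of $f_I$, write $x_j=x_j(\xi,t_I)$. We claim that for some constant $A$,
$$|x_j|\le A,\quad|x_j|w^{n+1-j}\le A\delta\quad(0\le j\le n+1),\qquad\max_{0\le j\le n-1}|x_j|w^{n+1-j}\ge\delta/A.\tag{5.2}$$

If $\xi=\mathbf y(t,s)+O(\delta)$, these bounds hold for $x_j(\xi,t)$ by the definition of $w(s)$. By (5.1), passing from $t$ to $t_I$ multiplies the vector $(x_jw^{n+1-j}/\delta)_j$ by a bounded unipotent lower triangular matrix, up to an error $O(w)$. This proves (5.2).

**Approximation by a cone.** Let $I\subset J$, $|J|=\ell\le\rho\le1$ and $0\le i\le n-1$. Suppose that, for a fixed sign and some $\sigma>0$,
$$\pm x_i\in[\sigma/2,\sigma],\qquad|x_j|\le C\rho\sigma\ell^{j-i}\quad(j\ne i).\tag{5.3}$$
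Put $u=(t_I-t_J)/\ell$. Then (5.1) gives
$$\pi_J(\xi):=\pm\frac2\sigma\Big(k!\,\ell^{-k}x_{i+k}(\xi,t_J)\Big)_{k=0,1,2}=r\gamma(u)+O(\rho),\qquad1\le r\le2.\tag{5.4}$$
The main term comes from $j=i$. The remainder in (5.1) is $O(\sigma\ell^{n+2-i})=O(\rho\sigma\ell^k)$, because $i+k\le n+1$.

Let $N$ be a power of $2$ with $N\le\rho^{-1/2}$ and $\ell/N\ge w$, and suppose that (5.3) holds for all $I\subset J$. By (5.4), $\pi_J$ maps the spectra of the $N$ functions $f_{J'}$, with $J'\subset J$ and $|J'|=\ell/N$, into the $N$ standard planks.

**Classes.** Let $\ell_*\in[w,\frac12]$ be dyadic. Partition $\mathbb R$ into the intervals $\pm(\sigma/2,\sigma]$, with $\sigma>\ell_*^n$ dyadic, and the interval $[-\ell_*^n,\ell_*^n]$, to which we assign $\sigma=\ell_*^n$.

Decompose each $f_I$ according to which of these intervals contain $x_1,\dots,x_{n-1}$. This uses only projections onto polyhedra, and produces $O((\log\frac2{\ell_*})^{n-1})$ *classes*. In each class $|x_j|\le\sigma_j$, with $\sigma_j$ independent of $I$. Put $\sigma_0=1$.

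**Proposition 5.1.** For $2\le p\le6$ and functions in a single class,
$$\Big\|\sum_If_I\Big\|_p\le\big(C\mathsf D_p(1/\ell_*)\big)^{C\log\log(10/\ell_*)}\Big(\sum_{|J|=\ell_*}\|f_J\|_p^2\Big)^{1/2}.$$

*Proof.* Put $b(\ell)=\max_{0\le j\le n-1}\sigma_j\ell^{-j}$. For $\ell\ge w$,
$$|x_j|\le C\ell^jb(\ell),\qquad0\le j\le n+1.\tag{5.5}$$
This is clear for $j\le n-1$. For $j\ge n$, (5.2) gives $|x_j|\le A^2w^jb(w)$, and $\ell^jb(\ell)$ is increasing in $\ell$.

Divide $[\ell_*,1]$ into at most $n$ ranges $[\ell_-,\ell_+]$, on each of which $b(\ell)=\sigma_i\ell^{-i}$ for a single $i$. Since $b(\ell)\ge1$, we have $\sigma_i\ne\ell_*^n$. So $x_i$ has a fixed sign and $|x_i|\in[\sigma_i/2,\sigma_i]$.

Use (5.5) at $\ell_+$ for $j<i$, and at $\ell_-$ for $j>i$. For $\ell\in[\ell_-,\ell_+]$ this gives (5.3), with $\sigma=\sigma_i$ and
$$\rho=\max(\ell/\ell_+,\ \ell_-/\ell).$$

Start with $\ell=1$ and decrease $\ell$ as follows. If $\rho>1/16$, halve the intervals at cost $\sqrt2$. This happens $O(1)$ times in each range.

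If $\rho\le1/16$, choose a power of two $N\in[\rho^{-1/4},\rho^{-1/2}]$. By (5.4) and the lifted Theorem 2(b), we pass from $\ell$ to $\ell/N\ge\ell_-$ at cost $C\mathsf D_p(1/\ell_*)$.

While $\ell\ge\sqrt{\ell_-\ell_+}$, a step of the second kind multiplies $\log(\ell_+/\ell)$ by at least $5/4$. Afterwards it multiplies $\log(\ell/\ell_-)$ by at most $3/4$. So each range requires $O(\log\log(10/\ell_*))$ steps. ∎

Take $\ell_*=w$, and sum over the classes and the $O(L)$ values of $w$. This gives
$$\mathrm{Dec}_p(\delta)\le CL^n\big(C\mathsf D_p(1/\delta)\big)^{C\log L},$$
which proves (a) and (b).

**Proof of (d).** The sharpness of (c) follows from Khintchine's inequality, by taking the $f_I$ to be modulations of one function with random signs.

For the other bounds, let $\Gamma=\phi+\phi^{(n-1)}$. This $C^3$ curve corresponds to $s=(0,\dots,0,1)$, for which $w(s)\le\delta^{1/2}$. Put $t_k=2k\delta^{1/2}$ for $1\le k\le N=\lfloor c\delta^{-1/6}\rfloor$. The points $\Gamma(t_k)$ belong to distinct caps, and lie within $\delta/2$ of
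$$\xi_k=\Gamma(0)+t_k\Gamma'(0)+\tfrac12t_k^2\Gamma''(0).$$
The vectors $\Gamma'(0)$ and $\Gamma''(0)$ are linearly independent. Test the inequality on $e(\xi_k\cdot x)\chi(\epsilon x)$, where $\chi$ is Schwartz with compact spectrum, and let $\epsilon\to0$. We get
$$\mathrm{Dec}_p(\delta)\ge N^{-1/2}\Big\|\sum_{k\le N}e(kx+k^2y)\Big\|_{L^p(\mathbb T^2)}.$$
For $p=6$ the right side is $\gtrsim(\log N)^{1/6}$, by [B]. For $p>6$ it is $\gtrsim N^{1/2-3/p}$, from the region $|x|\le c/N$, $|y|\le c/N^2$. ∎

## 6. Proof of Theorem 1(c)

Fix $w$ and put $\beta=\delta/w^2<8$. It suffices to prove, for every $\varepsilon>0$, that
$$\Big\|\sum_{|I|=w}f_I\Big\|_p\le C_\varepsilon\beta^{-\varepsilon}w^{\frac1p-\frac12}\Big(\sum_{|I|=w}\|f_I\|_p^p\Big)^{1/p}.\tag{6.1}$$
Indeed $w^{\frac1p-\frac12}=(\beta/\delta)^{\frac12(\frac12-\frac1p)}$, so for small $\varepsilon$ the sum over $w$ is a convergent geometric series.

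If $\beta\le w^{1/2}$, then (6.1) follows from Proposition 5.1 with $\ell_*=w$. So assume $\beta>w^{1/2}$. For small $\delta$, only $j=n-1$ can then satisfy the lower bound in (5.2). Hence $|x_{n-1}|\approx\beta$.

Let $M$ be a large power of $2$, to be chosen independently of $\delta$ and $w$. Let $\ell_*$ be the largest dyadic number not exceeding $\beta/(8M^2)$. For small $\delta$ we have $\ell_*\ge w$. Passing to a class and applying Proposition 5.1 costs $(\log(2/\ell_*))^C\le C_{M,\varepsilon}\beta^{-\varepsilon}$.

Within a class, $x_{n-1}$ lies in one interval $\pm(\sigma/2,\sigma]$ with $\sigma\approx\beta$. We treat the plus sign, as the other case is symmetric. Put
$$a_J=(|J|/w)^{\frac12-\frac1p}\Big(\sum_{I\subset J}\|f_I\|_p^p\Big)^{1/p}.$$
By Hölder's inequality, it remains to prove
$$\|f_J\|_p\le C_Ma_J\qquad(w\le|J|\le\ell_*).\tag{6.2}$$
In the rest of the proof, $C$ does not depend on $M$.

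**Orthogonality of products.** Let $\mathbf n(t)$ be the gradient of $x_{n+1}(\cdot,t)$. Thus $\mathbf n\cdot\phi^{(j)}=0$ for $1\le j\le n$, and $\mathbf n\cdot\phi^{(n+1)}=1$. Differentiating these relations shows that $\mathbf n,\mathbf n',\dots,\mathbf n^{(n)}$ are linearly independent. By compactness and Rolle's theorem, $t\mapsto\mathbf n(t)\cdot\zeta$ has at most $C$ zeros for every $\zeta\ne0$.

Let $|J|\le\ell_*$, $I\subset J$, $t\in J$ and $h=t_I-t$. On the spectrum of $f_I$, (5.1) and (5.2) give
$$x_{n+1}(\xi,t)=\tfrac12x_{n-1}h^2+O\big(\beta(M^{-2}h^2+w|h|+w^2)\big).$$
Call two dyadic intervals $U,U'\subset J$ of equal length $d\ge w$ *far* if $|t_U-t_{U'}|\ge C_0d$, and *near* otherwise. If $C_0$ and $M$ are large, the last formula shows that for a far pair the spectrum of $f_U\bar f_{U'}$ lies in
$$Z_{U,U'}=\{\zeta:\mathbf n(t_U)\cdot\zeta<0<\mathbf n(t_{U'})\cdot\zeta\}.\tag{6.3}$$
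Fix $d$ and consider the far pairs whose parents are near. Their sets $Z_{U,U'}$ have bounded overlap, because $\zeta\in Z_{U,U'}$ forces a zero of $\mathbf n\cdot\zeta$ within $O(d)$ of $U$.

**The bootstrap.** First let $4<p<6$. Let $E$ be the least constant with $\|f_J\|_p\le Ea_J$ for all dyadic $J$ with $w\le|J|\le\ell_*$. Suppose that $E>M$, and take $J$ attaining this constant. The trivial bound $\|f_J\|_p\le(|J|/w)^{1/2}a_J$ shows that $|J|\ge M^2w$.

Divide $J$ into $M$ equal intervals $\tau$. Expand each $|f_\tau|^2$ as a sum over near pairs of length $w$, and over far pairs with near parents of lengths $w\le d<|J|/M$. Each interval occurs in $O(1)$ pairs. Lemma 2.2 gives
$$\Big\|\sum_\tau|f_\tau|^2\Big\|_{p/2}\le Ca_J^2+CE^2\sum_d\Big(\sum_{U\subset J,\ |U|=d}a_U^{8/3}\Big)^{3/4}.$$
Since $\sum_{|U|=d}a_U^p=(|J|/d)^{1-p/2}a_J^p$, Hölder's inequality bounds the $d$-th summand by $(d/|J|)^{1/4}a_J^2$. Therefore the functions $F_\tau=M^{1/2}f_\tau/(Ea_J)$ satisfy
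$$\sum\|F_\tau\|_p^p\le M,\qquad\Big\|\sum|F_\tau|^2\Big\|_{p/2}\le CM^{3/4}.$$

Because $M^2w\le|J|\le\beta/(8M^2)$, the bounds (5.2) imply (5.3) with $i=n-1$ and $\rho=M^{-2}$. The lifted form of (4.2) now gives
$$M^{1/2}=\Big\|\sum F_\tau\Big\|_p\le CM^{1/2-c_p/p}.$$
This is false for large $M$. Hence $E\le M$, which proves (6.2) for $4<p<6$.

At $p=2$, (6.2) holds because far intervals have disjoint spectra, by (6.3). In the present case, (5.2) and the class conditions define a polyhedron for each $I$, and we have used no other property of the spectra. Interpolation between $p=2$ and $p=5$ gives (6.2) for $2<p\le4$. ∎
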